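\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sB}{\mathsf B}

\begin{document}

\title{The exact rate of convergence of Picard iterations\\ for rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case size of the difference between consecutive Picard iterations of a rough differential equation in a Banach space, for every $p>1$ and every modulus of continuity of the top derivative of the vector field. The upper and lower bounds differ only by a constant factor in the $p$-variation of the driver. This gives a necessary and sufficient condition for the factorial decay that Lyons and Yang proved for $\Lip(\gamma)$ vector fields, $\gamma>p$. At the endpoint $\gamma=p$ the iterations converge geometrically on the whole interval, and in general no faster.
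\end{abstract}

\section{Overview}

Young's integral \cite{Young} gives a meaning to
\begin{equation}\label{rde}
dy=f(y)\,dx,\qquad y_0=\xi,
\end{equation}
when $x$ has finite $p$-variation with $p<2$. Lyons \cite{Lyons} removed the restriction on $p$ by replacing $x$ with a group-valued path $g$ above it. When $f$ is $\Lip(\gamma)$ with $\gamma>p$, the solution is the limit of the Picard iterations
\[
y^0\equiv\xi,\qquad y^n=\xi+\int_0^\cdot f(y^{n-1})\,dx .
\]
Adapting an argument of Schwartz \cite{Schwartz}, Lyons and Yang \cite[Theorem 22]{LY} proved that $y^n-y^{n-1}$ decays like $C^n/(n/p)!$ on the whole time interval, for both the nilpotent Lie group and the Butcher group. Wei, Hu, Lv and Yuan \cite{WHLY} recently gave an abstract principle that derives such rates from linear local estimates. The decay of the signature, which governs linear equations, has been bounded from below for pure rough paths in \cite{BGS,LG}.

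Uniqueness needs less than $\gamma>p$. In finite dimensions Davie \cite{Davie} proved it for $\gamma=p<3$, and showed that it fails for $1<\gamma<p<3$. Friz and Victoir \cite[Chapter 10]{FV} treated $\Lip(p)$ vector fields for all $p$. These arguments compare two solutions, and they give no rate for the Picard iterations. The linear estimate behind factorial decay is not available at $\gamma=p$. In this paper we find the rate throughout the scale of regularities.

\subparagraph{The effective modulus}
Let $m\ge1$ be an integer with $m\le p\le m+1$. Suppose that $D^mf$ has modulus of continuity $\varpi$, and write $\sigma(r)=r^m\varpi(r)$. Thus $\sigma(r)=r^\gamma$ corresponds to $\Lip(\gamma)$. Put
\begin{equation}\label{mu}
\mu(b)=\int_0^1\min(b,r)\,\frac{\sigma(r)}{r^{p+1}}\,dr,\qquad 0\le b\le1 .
\end{equation}
The formula has a simple reading. A driver with unit $p$-variation can make about $r^{-p}$ loops of diameter $r$. Each loop can turn a difference $b$ between two iterations into a difference $\min(b,r)\sigma(r)$ between the next two, and all scales $r$ can act at once.

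\subparagraph{A scalar model}
For $\tau\ge0$ and $0\le b\le1$ let
\[
\Phi_\tau(b)=\min\{1,\ \tau^{1/p}b+\tau\mu(b)\},
\]
and define
\begin{equation}\label{R}
R_n(T)=\max\big\{\Phi_{\tau_n}\circ\cdots\circ\Phi_{\tau_1}(1):\ \tau_i\ge0,\ \tau_1+\dots+\tau_n\le T\big\}.
\end{equation}
Let $E_n(T)$ be the supremum of $\min\{1,\|y^n-y^{n-1}\|_\infty\}$ over all equations (\ref{rde}), in all Banach spaces, in which $f$ has norm at most one and $g$ is weak geometric with $\|g\|_{p\text{-var}}^p\le T$. Our main result, Theorem \ref{main}, is that
\[
R_n(cT)\le E_n(T)\le R_n(CT)\qquad\text{for all }n\ge1,\ T>0,
\]
where $c$ and $C$ depend only on $p$ and $\sigma$. For fixed $T$ this gives the following rates.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
$\sigma(r)$ & rate\\ \hline
$r^\gamma$, \ $\gamma>p$ & $E_n^{1/n}\asymp n^{-1/p}$\\
$r^p(\log(e/r))^{-a}$, \ $0<a<1$ & $E_n^{1/n}\asymp n^{-1/p}+n^{-a}(\log n)^{1-a}$\\
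$r^p$ & $0<\liminf E_n^{1/n}\le\limsup E_n^{1/n}<1$
\end{tabular}
\end{center}
The decay $C^n/(n/p)!$ holds if and only if
\begin{equation}\label{crit}
\frac{\mu(b)}{b}=O\bigg(\Big(\frac{\log(1/b)}{\log\log(1/b)}\Big)^{1-1/p}\bigg)\qquad(b\to0).
\end{equation}
So factorial decay persists for some unbounded $\mu(b)/b$, and it is lost strictly before $\Lip(p)$ is reached. Finally, $E_n(T)\to0$ if and only if $\mu$ satisfies Osgood's condition, the classical hypothesis for the convergence of successive approximations of ordinary differential equations \cite{Wintner}.

\subparagraph{Ingredients}
We use Gubinelli's controlled paths \cite{Gub04,Gub10} (see \cite{BG} for Banach spaces), written as polynomials on the group in the spirit of \cite{LY0}. The local estimate combines the division of $f$ used in \cite{LY} with Davie's idea of changing estimates at a scale set by the distance between the two paths. A weighted induction over all time scales then gives the upper bound. For the lower bound we build a driver that performs the composition in (\ref{R}) step by step. Oscillating drivers and iterated brackets were used to test the sharpness of other estimates in \cite{Davie,FO}. Our way of erasing intermediate results is borrowed from reversible computation \cite{Bennett}.

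\section{Definitions and Properties}

Fix $p>1$ and an integer $m\ge1$ with $m\le p\le m+1$. Let $\varpi:[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, with $\varpi(0)=0$ and $\varpi(1)=1$. Define $\sigma$ and $\mu$ as above, and assume $\mu(1)<\infty$. This is automatic if $m+1>p$. If $m+1=p$ it is Dini's condition on $\varpi$, which we use to define the integral. Unless we say otherwise, constants depend only on $p,m,\varpi$, and on $d$ in the case of the Butcher group over $\R^d$.

\begin{definition}
A map $f$ between Banach spaces is $\Lip(\sigma)$, with norm at most $K$, if it is $m$ times differentiable, $\|D^jf\|_\infty\le K$ for $0\le j\le m$, and $\|D^mf(y)-D^mf(y')\|\le K\varpi(|y-y'|)$.
\end{definition}

We have $r^{m+1}\le\sigma(r)\le r$ on $[0,1]$, and $\varpi(Kr)\le K\varpi(r)$ for $K\ge1$. The function $\mu$ is concave and increasing. Hence $\Lambda(b):=\mu(b)/b$ is nonincreasing, and $\Lambda\ge\mu(1)\ge\frac12$. For $0<r\le1$ and $r_j=2^{-j/p}r$, comparison with the integral gives
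\begin{equation}\label{sums}
\sum_{j\ge0}\min(b,r_j)\,\sigma(r_j)r_j^{-p}\le C\mu(b),\qquad
\sum_{j\ge0}\sigma(r_j)r_j^{1-p}\le Cr^{m+1-p}.
\end{equation}
The second sum is dominated by a geometric series if $m+1>p$, and it is the first sum with $b=1$ otherwise. Taking $r=b$ in the first inequality gives
\begin{equation}\label{top}
b^{m+1-p}\varpi(b)\le C\mu(b).
\end{equation}

Let $V,U$ be Banach spaces, and give the tensor powers of $V$ the projective norm. Let $g$ be a weak geometric $p$-rough path over $V$, or a branched $p$-rough path over $V=\R^d$. We write $g_{s,t}=g_s^{-1}g_t$, let $\pi_k$ be the projection to degree $k$, and compute $p$-variation with $|a|=\max_{1\le k\le[p]}\|\pi_k a\|^{1/k}$. Let $f:U\to L(V,U)$ be $\Lip(\sigma)$. After a dilation of $g$ and a change of time, neither of which affects the iterations, we may assume that $f$ has norm at most one and that
\begin{equation}\label{holder}
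|g_{s,t}|\le(t-s)^{1/p},\qquad 0\le s\le t\le T.
\end{equation}
Here $T$ is any number with $T\ge\|f\|^p\|g\|_{p\text{-var}}^p$ for the original data. By the extension theorems of \cite{Lyons,Gub10}, $g$ extends multiplicatively to degree $m+1$, with $\|\pi_{m+1}g_{s,t}\|\le C(t-s)^{(m+1)/p}$. \emph{Whenever times $s<t$ are in play, $r$ denotes $(t-s)^{1/p}$.}

A $W$-valued \emph{polynomial} is a continuous linear map $P$ from the truncated tensor (or forest) algebra to a Banach space $W$. We write $P^{(k)}$ for its part of degree $k$, identify $P^{(0)}$ with an element of $W$, and put
\[
\|P\|_\rho=\sum_k\rho^k\|P^{(k)}\|.
\]
Let $\cP(W)$ be the space of polynomials of degree at most $m$. We use three standard operations.
\begin{enumerate}
\item \emph{Product.} Continuous multilinear maps extend to polynomials through the shuffle product (or the product of forests), with terms of degree above $m$ discarded. The product is graded, associative and commutative, and it is bounded for $\|\cdot\|_\rho$ uniformly in $\rho$.
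\item \emph{Translation.} Put $\Gamma_{s,t}P=P(g_{s,t}\,\cdot)$. Its constant term is $P(g_{s,t})$. We have $\Gamma_{u,t}\Gamma_{s,u}=\Gamma_{s,t}$, and $\|\Gamma_{s,t}P\|_\rho\le C\|P\|_\rho$ for $\rho\ge r$. Since $g_{s,t}$ is group-like, $\Gamma_{s,t}$ preserves products of total degree at most $m$. Expanding into homogeneous parts, we get for $r\le\rho$ and $l\le m+1$
\begin{equation}\label{mult}
\|\Gamma_{s,t}(P_1\cdots P_l)-(\Gamma_{s,t}P_1)\cdots(\Gamma_{s,t}P_l)\|_r\le C(r/\rho)^{m+1}\prod_i\|P_i\|_\rho .
\end{equation}
\item \emph{Integration.} Appending a letter (or grafting onto a new root) defines a bounded map $\cI$ from $\cP(L(V,W))$ to $W$-valued polynomials. It raises the degree by one, and Chen's identity gives
\begin{equation}\label{chen}
\Gamma_{s,t}\cI P=(\cI P)(g_{s,t})+\cI\Gamma_{s,t}P .
\end{equation}
\end{enumerate}
For a path $Y$ in $\cP(W)$ we write $y_t=Y_t^{(0)}$, and similarly for other letters, and we put
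\[
[Y]_{s,t}=\|Y_t-\Gamma_{s,t}Y_s\|_r .
\]
For a path $F$ in $\cP(L(V,W))$, put $\Xi_{s,t}(F)=(\cI F_s)(g_{s,t})$. Given $[s,t]$, let $S_j(F)$ be the sum of $\Xi(F)$ over its $2^j$ equal subintervals.

\begin{lemma}[Integral]\label{sew}
For $j\ge1$ and $r_j=2^{-j/p}r$,
\begin{equation}\label{dyadic}
|S_j(F)-S_{j-1}(F)|\le Cr^p\,r_j^{1-p}\sup\big\{[F]_{u,v}:\ [u,v]\subset[s,t],\ v-u=r_j^p\big\}.
\end{equation}
If $[F]_{s,t}=O(\sigma(r))$, then the Riemann sums of $\Xi(F)$ converge as the mesh tends to zero. We denote the limit by $\int F\,dx$.
\end{lemma}

\begin{proof}
By (\ref{chen}), $\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}=(\cI(\Gamma_{s,u}F_s-F_u))(g_{u,t})$. Using this at the $2^{j-1}\le r^pr_j^{-p}$ new midpoints gives (\ref{dyadic}). For general $u$ the right side is $O(r\sigma(r))$, because $\|P\|_r\le(r/r')^m\|P\|_{r'}$ for $r'\le r$. Remove the points of a partition one at a time, as in \cite{Young}. This shows that every Riemann sum over $[s,t]$ differs from $\Xi_{s,t}$ by $O(r^p\int_0^r\sigma(v)v^{-p}dv)=o(t-s)$. Hence the Riemann sums are Cauchy.
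\end{proof}

If $m+1>p$, the term of degree $m+1$ in $\Xi$ does not affect the limit. So in all cases this is the usual rough integral.

For a map $h$ with $k\le m$ derivatives, let $T_y$ be its Taylor polynomial of degree $k$ at $y$, and define
\[
h(Y_t)=T_{y_t}(Y_t)=\sum_{l=0}^k\frac1{l!}D^lh(y_t)(Y_t-y_t)^l .
\]
We use this with $(h,k)=(f,m)$ and with $(h,k)=(Df,m-1)$.

\begin{lemma}[Composition]\label{comp}
Suppose that $r\le1$, that $\|Y_u-y_u\|_1\le K$ for $u=s,t$, and that $[Y]_{s,t}\le Kr$. Then, in both cases, $[h(Y)]_{s,t}\le C_K(r^k\varpi(r)+[Y]_{s,t})$.
\end{lemma}

\begin{proof}
We have $|y_t-y_s|+\|Y_t-y_t\|_r\le C_Kr$. With $\Gamma=\Gamma_{s,t}$, the polynomial $h(Y_t)-\Gamma h(Y_s)$ equals
\[
(T_{y_t}-T_{y_s})(Y_t)+\big(T_{y_s}(Y_t)-T_{y_s}(\Gamma Y_s)\big)+\big(T_{y_s}(\Gamma Y_s)-\Gamma T_{y_s}(Y_s)\big).
\]
By Taylor's theorem, $\|D^l(T_{y_t}-T_{y_s})(y_t)\|\le C_Kr^{k-l}\varpi(r)$. So the first term has $\|\cdot\|_r$-norm at most $C_Kr^k\varpi(r)$. The second is at most $C_K[Y]_{s,t}$, since the product is bounded. By (\ref{mult}) with $\rho=1$, the third is at most $C_Kr^{m+1}\le C_Kr^k\varpi(r)$.
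\end{proof}

\begin{definition}[Picard Iterations, Solution]
A path $Y$ in $\cP(U)$ is \emph{regular} with constant $K$ if $y_0=\xi$, $\|Y_t-y_t\|_1\le K$ for all $t$, and $[Y]_{s,t}\le Kr^{m+1}$ whenever $r\le1$. For such a path put $F=f(Y)$ and
\[
(\cM Y)_t=\xi+\int_0^tF\,dx+\cI\big(F_t-F_t^{(m)}\big).
\]
The Picard iterations are $Y^0\equiv\xi$ and $Y^{n}=\cM Y^{n-1}$. A \emph{solution} of (\ref{rde}) is a regular path with $\cM Y=Y$.
\end{definition}

These are the usual notions, and $Y_t-y_t$ is the one-form that \cite{LY} associates with $y$. Suppose that $X_t=\int_0^tF\,dx+\cI(F_t-F_t^{(m)})$, and that $G$ agrees with $F$ in degrees below $m$. By (\ref{chen}),
\begin{equation}\label{ident}
X_t-\Gamma_{s,t}X_s=\Big(\int_s^tF\,dx-\Xi_{s,t}(G)\Big)+\cI(G_t-\Gamma_{s,t}G_s)-\cI G_t^{(m)}+\Gamma_{s,t}\cI G_s^{(m)} .
\end{equation}

\begin{lemma}\label{apriori}
If $Y$ is regular with constant $K$, then $\cM Y$ is regular with a constant $C_K$. The Picard iterations are regular with a constant independent of $n$ and $T$.
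\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{comp}, (\ref{dyadic}), (\ref{sums}), and (\ref{ident}) with $G=F$.

For $k\ge1$, the degree-$k$ part of $Y^{n+1}_t$ is bounded in terms of the parts of $Y^n_t$ of degrees $1,\dots,k-1$. By induction on $k$, $\|Y_t^n-y_t^n\|_1\le K_0$ for some $K_0\geq1$ and all $n,t$. Suppose that $[Y^n]_{s,t}\le K_1r^{m+1}$ for $r\le1/K_1$, where $K_1\ge1$. For these $r$, Lemma \ref{comp} applies with the constant $K_0$ and gives $[f(Y^n)]_{s,t}\le C(\sigma(r)+K_1r^{m+1})$. Then (\ref{dyadic}), (\ref{sums}) and (\ref{ident}) give
\[
[Y^{n+1}]_{s,t}\le C_1(r^{m+1}+K_1r^{m+2})\le2C_1r^{m+1},
\]
with $C_1\ge1$ independent of $K_1$. The choice $K_1=2C_1$ closes the induction on $n$. For $1/K_1<r\le1$, summing increments shows that $|y_t^n-y_s^n|\le C$. Hence $[Y^n]_{s,t}\le C\le C'r^{m+1}$.
\end{proof}

\begin{definition}[Local Norm]
For a nondegenerate closed interval $J\subset[0,T]$, put $\rho=\min(1,|J|)^{1/p}$ and
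\[
\|Z\|_J=\sup_{t\in J}\|Z_t\|_\rho+\sup_{s,t\in J,\ 0<t-s\le1}(\rho/r)^p[Z]_{s,t}.
\]
\end{definition}

\begin{lemma}\label{double}
There is $D\ge1$ such that $\|Z\|_J\le D\max(\|Z\|_{J'},\|Z\|_{J''})$, where $J',J''$ are the halves of $J$.
\end{lemma}

\begin{proof}
Halving $J$ changes $\rho$ by a factor of at most $2^{1/p}$, so only pairs $s<t$ separated by the midpoint $u$ need attention. For these, $[Z]_{s,t}\le\|Z_t-\Gamma_{u,t}Z_u\|_r+C\|Z_u-\Gamma_{s,u}Z_s\|_r$. Now use $\|P\|_r\le(r/r')^p\|P\|_{r'}$ for $r'\le r$, which holds because $m\le p$.
\end{proof}

\section{Upper and Lower Bounds for the Picard Iterations}

Schwartz's argument iterates a linear integral inequality between consecutive differences. In our setting its place is taken by a concave inequality, valid on every interval.

\begin{lemma}[Local Estimate]\label{local}
Let $Y,\tilde Y$ be regular with constant $K$. Put $Z=Y-\tilde Y$, $Z^+=\cM Y-\cM\tilde Y$ and $b=\min(1,\|Z\|_J)$. Then
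\[
\|Z^+\|_J\le|z^+_{\min J}|+C_K\big(|J|^{1/p}b+|J|\mu(b)\big).
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $K$. It suffices to show that, for $|J|\le1$ and $s<t$ in $J$,
\begin{equation}\label{three}
|z_t^+-z_s^+|+\|Z_t^+-z_t^+\|_\rho+(\rho/r)^p[Z^+]_{s,t}\le C(\rho b+\rho^p\mu(b)),
\end{equation}
with the same bound for the middle term at $s$. Indeed, a longer interval is covered by at most $2|J|$ subintervals of unit length, and $b\le2\mu(b)$. If $b=1$, then (\ref{three}) follows from Lemma \ref{apriori}. If $b=0$ it is trivial. So assume that $0<b=\|Z\|_J<1$.

We use two expansions of $f(y)-f(\tilde y)$. With $Y^\theta=\tilde Y+\theta Z$, put
\[
F=f(Y)-f(\tilde Y),\qquad H=\int_0^1(Df)(Y^\theta)\,d\theta,\qquad G=HZ .
\]
We have $\|H_t\|_1\le C$. By Lemma \ref{comp}, $[F]_{s,t}\le C\sigma(r)$ and $[H]_{s,t}\le C\sigma(r)/r$. Write
\[
G_t-\Gamma G_s=(H_t-\Gamma H_s)Z_t+(\Gamma H_s)(Z_t-\Gamma Z_s)+\big((\Gamma H_s)(\Gamma Z_s)-\Gamma(H_sZ_s)\big),
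\]
where $\Gamma=\Gamma_{s,t}$. Using (\ref{mult}) and $m+1\ge p$, we get
\begin{equation}\label{G}
\|G_t\|_\rho\le Cb,\qquad [G]_{s,t}\le Cb\big(\sigma(r)/r+(r/\rho)^p\big).
\end{equation}
Differentiate $\sum_{l<m}\frac1{l!}D^lf(y^\theta)(Y^\theta-y^\theta)^l$ in $\theta$ and integrate over $[0,1]$. This gives
\[
F-G=\int_0^1\frac{D^mf(y)-D^mf(y^\theta)}{(m-1)!}\big(Z-z,(Y^\theta-y^\theta)^{m-1}\big)\,d\theta
+\frac{D^mf(y)-D^mf(\tilde y)}{m!}(\tilde Y-\tilde y)^m .
\]
Each term is a product of $m$ polynomials without constant term. Therefore
\begin{equation}\label{FG}
F_t-G_t\ \text{ is homogeneous of degree $m$, with norm at most }C\varpi(b).
\end{equation}

Let $j_*$ be the least $j\ge0$ with $r_j\le b$. We use $F$ below this scale and $G$ above it. By (\ref{dyadic}), (\ref{FG}) and (\ref{G}),
\begin{align*}
\Big|\int_s^tF\,dx-S_{j_*}(F)\Big|&\le Cr^p\sum_{j>j_*}\sigma(r_j)r_j^{1-p},\\
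|S_{j_*}(F)-S_{j_*}(G)|&\le Cr^pr_{j_*}^{m+1-p}\varpi(b),\\
|S_{j_*}(G)-S_0(G)|&\le Cr^p\sum_{1\le j\le j_*}b\big(\sigma(r_j)r_j^{-p}+r_j\rho^{-p}\big).
\end{align*}
In the last sum $b\le2\min(b,r_j)$. So (\ref{sums}) and (\ref{top}) give
\begin{equation}\label{E1}
\Big|\int_s^tF\,dx-\Xi_{s,t}(G)\Big|\le Cr^p\big(\mu(b)+\rho^{1-p}b\big).
\end{equation}
The same bound holds for $r[G]_{s,t}$. If $r\ge b$, this follows from (\ref{G}) and (\ref{sums}). If $r<b$, then (\ref{FG}) and (\ref{top}) give
\[
r[G]_{s,t}\le r[F]_{s,t}+Cr^{m+1}\varpi(b)\le Cr^{m+1}\varpi(b)\le Cr^p\mu(b).
\]
Also $r^{m+1}\|G^{(m)}_u\|\le Cr^{m+1}\rho^{-m}b\le Cr^p\rho^{1-p}b$ for $u\in J$. Hence (\ref{ident}) bounds the third term of (\ref{three}). The second term is the norm of $\cI(G_t-G_t^{(m)})$, which is at most $C\rho b$. The first is bounded by (\ref{E1}) together with $|\Xi_{s,t}(G)|\le C\rho b$.
\end{proof}

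Extend $\Phi_\tau$ by $\Phi_\tau(b)=\Phi_\tau(1)$ for $b>1$. It is concave in $b$, and nondecreasing in $b$ and $\tau$. For $\kappa\ge1$,
\begin{equation}\label{rules}
\Phi_\tau(\kappa b)\le\min\{1,\kappa\Phi_\tau(b)\}\le\Phi_{\kappa^p\tau}(b),\qquad
\Phi_\tau(R_n(t))\le R_{n+1}(t+\tau).
\end{equation}
Thus a constant factor lost at one step can be recovered by lengthening the next step. This is what lets us sum Lemma \ref{local} over all time scales at a cost of only a constant factor in $T$.

\begin{proposition}[Upper Bound]\label{upper}
Let $(X^n)_{n\ge0}$ and $(\tilde X^n)_{n\ge0}$ be sequences of regular paths with a common constant $K$, such that $X^{n+1}=\cM X^n$ and $\tilde X^{n+1}=\cM\tilde X^n$. Then
\[
\min\big\{1,\|X^{n-1}-\tilde X^{n-1}\|_{[0,T]}\big\}\le R_n(C_KT),\qquad n\ge1.
\]
\end{proposition}

\begin{proof}
Put $b_n(J)=\min\{1,\|X^{n-1}-\tilde X^{n-1}\|_J\}$. All the paths start at $\xi$. So for a large constant $A_0=A_0(K)\ge1$, regularity gives
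\[
b_1(J)\le\min\{1,(A_0\max J)^{1/p}\}\le R_1(A_0\max J).
\]
Suppose that $J_0,J_1,\dots$ are adjacent intervals, listed from right to left, with union $[0,\max J_0]$. Apply Lemma \ref{local} on each of them and use (\ref{rules}). For $A_0$ large enough we get
\begin{equation}\label{chain}
b_{n+1}(J_0)\le\sum_jx_j,\qquad x_j:=\Phi_{A_0|J_j|}(b_n(J_j)).
\end{equation}
Put $a=\sum_{j\ge0}2^{-j/p}$ and $A=2A_0(aD)^p$. We claim that for all $n\ge1$ and all $J$,
\begin{equation}\label{claim}
\Phi_{A_0|J|}(b_n(J))\le R_{n+1}\big(4A\max J+A|J|\big).
\end{equation}
For $n=1$ this follows from (\ref{rules}). Assume it for $n$, and let $J$ have length $\tau$ and right endpoint $t$. By Lemma \ref{double}, one half $J_0$ of $J$ satisfies $b_{n+1}(J)\le Db_{n+1}(J_0)$. Continue to the left with intervals $J_j$ of length $\tau_j=2^{j-1}\tau$, the last one being cut at $0$. Put $t_j=\max J_j$.

Since $\sum_jx_j\le a\max_j2^{j/p}x_j$, some $j$ satisfies $b_{n+1}(J)\le aD2^{j/p}x_j$. For this $j$, (\ref{rules}) and the induction hypothesis give
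\[
\Phi_{A_0\tau}(b_{n+1}(J))\le\Phi_{A\tau_j}(x_j)\le R_{n+2}(4At_j+2A\tau_j).
\]
If $j=0$, the last argument is at most $4At+A\tau$. If $j\ge1$, then $t-t_j\ge\tau_j-\tau_0\ge\tau_j/2$, so it is at most $4At$. This proves (\ref{claim}).

Finally, (\ref{chain}) with $J_0=[0,T]$ and (\ref{claim}) give $b_{n+1}([0,T])\le R_{n+1}(5AT)$.
\end{proof}

We turn to the lower bound, where the drivers are piecewise linear and the integrals are classical. Put $L=[p]+1$. We write concatenation of paths as a product, read from left to right, and $\eta^{-1}$ for the reversal of $\eta$. A path is \emph{null} if its signature is trivial up to degree $[p]$. An iterated commutator of $L$ paths is null, since the group is nilpotent of step $[p]$.

\begin{definition}[Cost]
For a piecewise linear path $\eta$, let $d(\eta)$ be the infimum of the lengths of the piecewise linear paths with the same signature up to degree $[p]$. We say that $\eta$ has \emph{cost} at most $\tau$ if it has a parametrization by $[0,\tau]$ with $d(\eta|_{[s,t]})\le(t-s)^{1/p}$ for all $s<t$.
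\end{definition}

The lift of such a path satisfies (\ref{holder}) on $[0,\tau]$. A segment of length $l$ has cost at most $l^p$. The function $d$ is subadditive, is invariant under reversal, and does not see null pieces. Consequently, if paths have costs at most $\tau_i$, and all but $k$ of them are null, then
\begin{equation}\label{concat}
\text{their concatenation has cost at most }(k+2)^p\textstyle\sum_i\tau_i .
\end{equation}

Put $\psi(w)=2\tanh w$, so that $\psi(w)\ge\min(w,1)$ for $w\ge0$. To keep the dimension fixed we shall use the condition
\begin{equation}\label{Z}
\int_0^1\min(1,h/v)\,\varpi(v)\,\frac{dv}v\le C\varpi(h),\qquad0<h\le1 .
\end{equation}

\begin{lemma}\label{loop}
There are a Banach space $V_0$ and a $\Lip(\sigma)$ map $\phi:V_0\times\R\to V_0^*$, with $\phi(0,\cdot)=0$ and $\phi(\cdot,0)=0$, which have the following property. For every $\tau>0$ and $b\in(0,1]$ there is a closed piecewise linear path $\eta$, based at $0$ and of cost at most $C\tau$, such that $\Psi(w):=\int\phi(\eta,w)\,d\eta$ is nondecreasing and
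\begin{equation}\label{gain}
\Psi(b)\ge c\tau\mu(b)-C\tau^{1/p}b .
\end{equation}
One can take $V_0=\ell^1$. If (\ref{Z}) holds or $\Lambda$ is bounded, one can take $V_0=\R^2$.
\end{lemma}

\begin{proof}
\emph{One loop.} Choose a smooth function $\alpha$ with $\alpha(v+1)=-\alpha(v)$ and $\alpha=1$ on $[-\frac14,\frac14]$. Choose a smooth $1$-periodic function $\beta$ that vanishes on $[-\frac14,\frac14]$ and has $\int_0^1\beta=1$. The one-form $\chi=\alpha(y_1)\beta(y_2)\,dy_2$ on $\R^2$ is closed within distance $\frac14$ of the lines of the integer grid. Its integral is $0$ along horizontal edges of the grid, and $(-1)^{y_1}$ along upward edges.

Let $e_1,e_2$ be the unit steps, and put $\ell_1=e_2$ and $\ell_{k+1}=e_1\ell_ke_1^{-1}\ell_k^{-1}$. By induction, the integral of $\chi$ along $\ell_k$, started at a lattice point $y$, is $(-1)^{y_1}(-2)^{k-1}$. The path $\ell=\ell_L$ is closed and null. Let $q$ be its number of edges. Fix an even integer $M\ge8q$ with $M^{p-1}\ge1+q$, and from now on put $r_j=M^{-j}$.

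\emph{The field.} Let $V_0$ be the $\ell^1$-sum of planes indexed by $j\ge0$. Let $\chi_j=\alpha(y_1/r_j)\beta(y_2/r_j)\,dy_2$, in the coordinates of the $j$th plane. Put
\[
\phi=\sum_{j\ge0}\phi_j,\qquad\phi_j(y,w)=\sigma(r_j)\,\psi(w/r_j)\,\chi_j(y).
\]
For $l\le m+1$ we have $\|D^l\phi_j\|_\infty\le Cr_j^{m-l}\varpi(r_j)$. So the increments of $D^m\phi_j$ over a distance $h$ are at most $C\varpi(r_j)\min(1,h/r_j)\le C\varpi(h)$. The norm of $V_0^*$ is a supremum over $j$, and therefore $\phi$ is $\Lip(\sigma)$. In the \emph{planar version} all the planes are identified with one copy of $\R^2$. The bounds must then be summed over $j$, and (\ref{Z}) shows that $\phi$ is again $\Lip(\sigma)$.

\emph{The path.} A \emph{$j$-loop} is a copy of $r_j\ell$ in the $j$th plane, oriented so that the integral of $\chi_j$ along it is $+2^{L-1}r_j$. Let $j_0$ be the least $j\ge0$ with $\tau r_j^{-p}\ge q$. We construct closed paths $\eta_j$, for $j\ge j_0$, made of $n_j$ edges of length $r_j$, where
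\[
\tfrac12\tau r_j^{-p}\le n_j\le\tau r_j^{-p}.
\]
The path $\eta_{j_0}$ consists of $\lfloor\tau r_{j_0}^{-p}/q\rfloor$ $j_0$-loops based at $0$. To obtain $\eta_{j+1}$, cut every edge of $\eta_j$ into $M$ equal edges, and insert $k_j$ $(j+1)$-loops after each of these. Here $k_j$ is the largest integer for which $n_{j+1}=n_jM(1+k_jq)$ is at most $\tau r_{j+1}^{-p}$. The choice of $M$ gives $k_j\ge1$, and maximality gives the lower bound on $n_{j+1}$. For every $j\ge j_0$, the number $N_j$ of $j$-loops is at least $\tau r_j^{-p}/(4q)$. We take $\eta=\eta_{j_1}$ for a large $j_1\ge j_0$, run at constant speed on $[0,\tau]$.

\emph{The cost.} Each edge of $\eta_j$ corresponds to a time interval of length $\tau/n_j\ge r_j^p$. On that interval $\eta$ has the same truncated signature as the edge. For a time $u$, let $u_j$ be the last multiple of $\tau/n_j$ not exceeding $u$. After null pieces are removed, $\eta|_{[u_j,u_{j+1}]}$ is part of an edge of $\eta_j$ followed by part of one $(j+1)$-loop. So it has $d\le2r_j$. Summing over the scales, $d(\eta|_{[u_j,u]})\le Cr_j$.

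Let $s<t$. If $r\le r_{j_1}$, then $\eta|_{[s,t]}$ has length at most $r^pr_{j_1}^{1-p}\le r$. If $r_{j+1}<r\le r_j$ with $j_0\le j<j_1$, then $s_j$ and $t_j$ are at most one edge apart, so $d(\eta|_{[s,t]})\le Cr_j\le CMr$. If $r>r_{j_0}$, the complete $j_0$-loops drop out, so $d(\eta|_{[s,t]})\le Cr_{j_0}\le Cr$. Hence the cost is at most $C\tau$.

\emph{The integral.} We claim that $\int_\eta\chi_j=2^{L-1}r_jN_j$ for $j_0\le j\le j_1$, and that $\int_\eta\chi_j=0$ for other $j$. This is clear when the planes are distinct. In the planar version we must show that $i$-loops with $i\ne j$ contribute nothing. If $i<j$, the vertical edges of an $i$-loop lie on lines $y_1\in2r_j\mathbb Z$. The integral of $\chi_j$ is then the total vertical displacement, which is zero. If $i>j$, the $i$-loop stays within distance $q\sum_{l>j}r_l\le r_j/4$ of a single point on a line of the grid of mesh $r_j$. It therefore lies in a strip on which $\chi_j$ is exact. This proves the claim.

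It follows that $\Psi$ is nondecreasing, and that
\[
\Psi(b)\ge c\tau\sum_{j=j_0}^{j_1}\min(b,r_j)\,\sigma(r_j)r_j^{-p}.
\]
The sum over all $j\ge0$ converges and is at least $c\mu(b)$. For $j<j_0$ we have $r_j^p>\tau/q$, so these terms add up to at most $b\sum_{j<j_0}r_j^{1-p}\le Cb\tau^{1/p-1}$. The terms with $j>j_1$ add up to at most $b\tau^{1/p-1}$ if $j_1$ is large. This proves (\ref{gain}).

If $\Lambda$ is bounded, take $\phi=\phi_0$ on $\R^2$. For $\tau\ge q$ take $\eta=\eta_0$, which gives $\Psi(b)\ge c\tau b$. For $\tau<q$ a constant path satisfies (\ref{gain}).
\end{proof}

\begin{proposition}[Lower Bound]\label{lower}
There is a $\Lip(\sigma)$ vector field $f$, of norm at most one, with the following properties.
\begin{enumerate}
\item[(a)] For all $n\ge1$ and $T>0$, there are an initial value and a piecewise linear driver of cost at most $CT$ for which $\|y^n-y^{n-1}\|_\infty$ and $\|y-y^{n-1}\|_\infty$ are both at least $R_n(T)$. Here $y$ is the classical solution.
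\item[(b)] Given integers $n_k\ge1$ and a summable sequence $T_k>0$, there are an initial value and one weak geometric $p$-rough path for which $\|y^{n_k}-y^{n_k-1}\|_\infty\ge R_{n_k}(T_k)$ for all $k$.
\end{enumerate}
If (\ref{Z}) holds or $\Lambda$ is bounded, one can take $\dim V=6[p]+7$ and $\dim U=2[p]+4$.
\end{proposition}

\begin{proof}
The state consists of $\zeta\in V_0$ and of real \emph{registers} $w_i$, $i\in\mathbb Z/2L\mathbb Z$, with the maximum norm. The driver consists of $x^i\in V_0$ and $v^i\in\R$ for each $i$, and of $x^*\in\R$. The equation is
\[
d\zeta=\sum_idx^i,\qquad
dw_i=\phi(\zeta,w_{i-1})\,dx^i+\psi(w_{i-1})\,dv^i+1_{\{i=0\}}\,dx^* .
\]
Its vector field is $\Lip(\sigma)$. Normalizing its norm multiplies all costs by a constant. Initially $\zeta$ and the registers other than $w_0$ are zero. Write $w_i^k$ for the register $w_i$ in the $k$th Picard iteration. Call a register \emph{empty} if it is zero in every iteration.

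Let $\tau_1,\dots,\tau_n>0$ attain the maximum in (\ref{R}). If $n\ge2$, replace both $\tau_1$ and $\tau_2$ by their sum, which at most doubles the total. Put $b_0=1$ and $b_i=\Phi_{\tau_i}(b_{i-1})$, so that $b_n\ge R_n(T)$. We have
\begin{equation}\label{first}
b_1\le C\tau_1^{1/p},\qquad b_2\le C\tau_2^{1/p}b_1 .
\end{equation}
This is clear if $\tau_1\ge1$. Otherwise put $\rho=\tau_1^{1/p}$. Then $\rho\le b_1\le C\rho$, and
\[
\Lambda(b_1)\le\Lambda(\rho)\le\rho^{-1}\int_0^\rho\sigma(v)v^{-p}\,dv+\int_\rho^1v^{-p}\,dv\le C\rho^{1-p},
\]
which gives (\ref{first}).

\emph{The start.} Start with $w_0=b_1$, and first decrease $x^*$ by $b_1$. This costs at most $C\tau_1$. Afterwards $w_0^0=b_1$, and every other $w_i^k$ is zero. From this time on, all the registers of the solution $y$ vanish, because $\phi(\cdot,0)=0$ and $\psi(0)=0$.

\emph{The moves.} For $1\le i<n$, the move $\sQ_i$ has two parts. First run, in the coordinate $x^i$, the path of Lemma \ref{loop} with parameters $(\tau_{i+1}/c,b_i)$, where $c$ is the constant in (\ref{gain}). Then increase $v^i$ by $\kappa\tau_{i+1}^{1/p}$, where $\kappa$ is a large constant. The move costs at most $C\tau_{i+1}$.

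The register $w_{i-1}$ is constant during the move, in every iteration. In each iteration $k\ge1$, the variable $\zeta$ follows the closed path. So $\sQ_i$ changes only the register $w_i$, and it adds $\Theta_i(w_{i-1}^k)$ to $w_i^{k+1}$, where
\[
\Theta_i(w)=\Psi(w)+\kappa\tau_{i+1}^{1/p}\psi(w).
\]
For $k=0$ the term $\Psi$ is absent, since $\zeta^0\equiv0$. The reversed move subtracts the same amounts. Each $\Theta_i$ is nondecreasing and vanishes at $0$. For large $\kappa$, (\ref{gain}) gives $\Theta_i(b_i)\ge b_{i+1}$. By (\ref{first}), this holds for $i=1$ even without the term $\Psi$.

\emph{Erasing.} The plain concatenation of the moves could be too costly, so we group them into null blocks. For a multiple $i$ of $L$, put
\[
\sB_1=\sQ_{i+1},\qquad\sB_j=\sB_{j-1}\,\sQ_{i+j}\,\sB_{j-1}^{-1}\,\sQ_{i+j}^{-1},\qquad2\le j\le L .
\]
Suppose that the registers $i+1,\dots,i+j-1$ are empty. We claim that the only effect of $\sB_j^{\pm1}$ is to add
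\[
\pm\,\Theta_{i+j}\circ\cdots\circ\Theta_{i+1}(w_i^k)\quad\text{to}\quad w_{i+j}^{k+j},\qquad k\ge0,
\]
with the above convention for $\Theta_{i+1}$ when $k=0$. The proof is by induction on $j$. In $\sB_j$, the first factor fills the register $i+j-1$. The second makes the stated addition. The third empties the register $i+j-1$ again, so the fourth does nothing. In $\sB_j^{-1}=\sQ_{i+j}\sB_{j-1}\sQ_{i+j}^{-1}\sB_{j-1}^{-1}$, the first factor does nothing and the third subtracts. This proves the claim.

After the start, run the blocks $\sB_L$ for $i=0,L,2L,\dots$ as long as $i+L<n$. Then run the remaining moves, of which there are fewer than $L$, in order. Each block is null and consists of boundedly many moves. So (\ref{concat}), used twice, bounds the total cost by $CT$.

Between blocks, the registers whose index is not a multiple of $L$ are empty, and all entries are nonnegative. By induction, after the block or final move that ends with index $i$, we have $w_i^i\ge b_{i+1}$, and all registers vanish in the iterations $k>i$. At the end, $w_{n-1}^{n-1}\ge b_n$, while all the registers of $y^n$ and of $y$ are zero. This proves (a).

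For (b), start with $w_0=1$ and decrease $x^*$ by $1$. Let $\mathsf P_k$ be the path built above for $(n_k,T_k)$, without its start. Run $\mathsf P_1\mathsf P_1^{-1}\mathsf P_2\mathsf P_2^{-1}\cdots$. Each $\mathsf P_k\mathsf P_k^{-1}$ is null, has cost at most $CT_k$, and restores the state of every iteration. By (\ref{concat}), the lift of the infinite concatenation is $\frac1p$-H\"older on a bounded interval, so it extends to the endpoint. Since $1\ge b_1$ and the $\Theta_i$ are nondecreasing, the required inequality holds at the end of each $\mathsf P_k$.
\end{proof}

\section{Existence, Uniqueness and the Rate of Convergence}

We first estimate $R_n$. Let $u_t(\epsilon)$ be the solution of $\dot u=\mu(u)$ with $u_0=\epsilon$, stopped when it reaches $1$. Note that $u_t(\epsilon)\le\epsilon e^{t\Lambda(\epsilon)}$.

\begin{lemma}\label{scalar}
Let $0<\epsilon\le1$ and $\kappa\ge1$.
\begin{enumerate}
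\item[(i)] $\Phi_{T/n}^{\circ n}(1)\le R_n(T)\le2^n\Phi_{T/n}^{\circ n}(1)$, and $R_n(\kappa T)\le\kappa^nR_n(T)$.
\item[(ii)] $R_n(T)\le\max\big\{u_{3T}(\epsilon),\ \big((T/n)^{1/p}+T\Lambda(\epsilon)/n\big)^n\big\}$.
\item[(iii)] If $\Lambda(\epsilon)=2n/T$, then $R_n(T)\ge\frac12u_{T/8}(\epsilon)$.
\item[(iv)] $\Phi_\tau^{\circ k}(\epsilon)\ge\epsilon\min\{1,\tau\Lambda(\epsilon)\}^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\Phi_{\kappa\tau}\le\kappa\Phi_\tau$, and so $\Phi_{\tau_i}\le(1+n\tau_i/T)\Phi_{T/n}$. By concavity these factors can be taken out of a composition. Finally $\prod_i(1+n\tau_i/T)\le2^n$.

(ii) If $b'=\Phi_\tau(b)>b$, then
\[
\int_b^{b'}\frac{dv}{\mu(v)}\le\frac{b'-b}{\mu(b)}\le2(\tau^{1/p}-1)_++\tau\le3\tau .
\]
So $\Phi_\tau(b)\le u_{3\tau}(b)$ always. If some intermediate value in (\ref{R}) is at most $\epsilon$, the final value is therefore at most $u_{3T}(\epsilon)$. Otherwise it is at most $\prod_i(\tau_i^{1/p}+\tau_i\Lambda(\epsilon))$, and this product is largest for equal $\tau_i$.

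(iii) Let $k$ be the largest integer with $2^k\epsilon\le u_{T/8}(\epsilon)$. The flow needs time at least $1/(2\Lambda(b))$ to pass from $b$ to $2b$. Hence $\sum_{i<k}1/\Lambda(2^i\epsilon)\le T/4$, and in particular $k\le n/2$. Take $n-k$ steps of length $1/\Lambda(\epsilon)=T/(2n)$, which keep the value at least $\epsilon$. Then take steps of length $2/\Lambda(2^i\epsilon)$ for $0\le i<k$, each of which doubles the lower bound. The total length is at most $T$.

(iv) This follows by induction, because $\Lambda$ is nonincreasing.
\end{proof}

\begin{theorem}[Exact Rate of the Picard Iterations]\label{main}
Let $p>1$, and let $\sigma$ be as in Section 2. There are constants $c,C>0$ such that
\begin{equation}\label{two}
R_n(cT)\le E_n(T)\le R_n(CT),\qquad n\ge1,\ T>0 .
\end{equation}
More precisely, let $f$ be $\Lip(\sigma)$ with norm at most one, and let $g$ be a weak geometric or branched $p$-rough path satisfying (\ref{holder}). Then
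\begin{equation}\label{cauchy}
\min\big\{1,\|Y^l-Y^{n-1}\|_{[0,T]}\big\}\le R_n(CT),\qquad l\ge n\ge1 .
\end{equation}
If $\int_0^1db/\mu(b)=\infty$, and in particular if $f$ is $\Lip(p)$, then the iterations converge on $[0,T]$ to the unique solution $Y$ of (\ref{rde}). The bound (\ref{cauchy}) then holds with $Y$ in place of $Y^l$, and $g\mapsto y$ is continuous from the $p$-variation metric to the uniform norm.
\end{theorem}

We add some comments before the proof.
\begin{enumerate}
\item By Lemma \ref{scalar}(i), $E_n(T)^{1/n}$ is comparable to $(\Phi_{T/n}^{\circ n}(1))^{1/n}$, uniformly in $n$ and $T$. So the rate can be computed, up to a factor $C^n$, by iterating one function of one variable.
\item Let $f$ be $\Lip(\gamma)$ with $p<\gamma\le[p]+1$, and take $m=[p]$. In the notation of Lemma \ref{local}, (\ref{ident}) and (\ref{G}) bound the positive-degree part of $Z_t^+-\Gamma_{s,t}Z_s^+$, in $\|\cdot\|_r$, by $C_Tr^\gamma\|Z\|_{[0,T]}$. So the decay also holds in the operator norm of \cite{LY}.
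\item Each example behind the lower bound in (\ref{two}) is a smooth finite-dimensional equation with a piecewise linear driver. Its dimension depends only on $p$ if $\Lambda$ is bounded or (\ref{Z}) holds. This covers $\Lip(\gamma)$ for all $\gamma>p$, and all the rows of the table in Section 1 when $p$ is not an integer. In the other cases the dimension grows with $n$, and we do not prove the lower bound in a fixed dimension.
\end{enumerate}

\begin{proof}
By Lemma \ref{apriori}, Proposition \ref{upper} applies to $X^k=Y^k$ and $\tilde X^k=Y^{k+l-n+1}$. This gives (\ref{cauchy}) and the upper bound in (\ref{two}). The lower bound is Proposition \ref{lower}(a).

Assume that $\int_0^1db/\mu=\infty$. Then $u_{3T}(\epsilon)\to0$ as $\epsilon\to0$, so Lemma \ref{scalar}(ii) gives $R_n(T)\to0$ for every $T$. By (\ref{cauchy}), $Y^n$ converges in $\|\cdot\|_{[0,T]}$ to a regular path $Y$, which satisfies the stated bound. By Lemma \ref{local}, $\cM Y^n\to\cM Y$, so $Y$ is a solution. If $\tilde Y$ is another solution, Proposition \ref{upper} applied to the constant sequences $Y$ and $\tilde Y$ shows that $Y=\tilde Y$.

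Let $g^k\to g$ in $p$-variation. Every subsequence has a further subsequence with a common control. So, after a change of time, we may assume that $g$ and all the $g^k$ satisfy (\ref{holder}) on one interval. For fixed $n$, the $n$th iteration for $g^k$ converges uniformly to the one for $g$. This follows by induction on $n$. Indeed, each dyadic sum $S_j$ is continuous in the integrand and the driver, and $S_j$ converges to the integral uniformly in $k$, by (\ref{dyadic}) and Lemmas \ref{comp} and \ref{apriori}. The bound $R_n(CT)$ does not depend on $k$, so the solutions converge uniformly.
\end{proof}

\begin{corollary}\label{classes}
Fix $T>0$, and put $\lambda(s)=\Lambda(e^{-s})$. As $n,s\to\infty$:
\begin{enumerate}
\item[(a)] $E_n(T)\le K^n/(n/p)!$ for some $K$ if and only if $\lambda(s)=O((s/\log s)^{1-1/p})$, which is (\ref{crit}). If this condition fails, there is a single equation for which $\|y^n-y^{n-1}\|_\infty$ satisfies no such bound.
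\item[(b)] $E_n(T)^{1/n}\to0$ if and only if $\lambda(s)=o(s)$.
\item[(c)] $\limsup E_n(T)^{1/n}<1$ if and only if $\lambda(s)=O(s)$.
\item[(d)] $E_n(T)\to0$ if and only if $\int^\infty ds/\lambda(s)=\infty$.
\end{enumerate}
The rates in the table of Section 1 hold. Moreover, for $T\ge1$ and $n\ge CT$,
\begin{align}
(cT/n)^{n/p}&\le E_n(T)\le(CT/n)^{n/p}&&\text{for }\Lip(\gamma),\ \gamma>p,\label{sub}\\
\tfrac12\exp(-Cne^{-cT})&\le E_n(T)\le3\exp(-cne^{-CT})&&\text{for }\Lip(p).\label{end}
\end{align}
\end{corollary}

\begin{proof}
None of the conditions involves $T$, so by (\ref{two}) it suffices to argue with $R_n(T)$. Roman numerals refer to Lemma \ref{scalar}.

For $\Lip(\gamma)$ with $\gamma>p$, the function $\Lambda$ is bounded. Letting $\epsilon\to0$ in (ii) gives the upper bound in (\ref{sub}). The lower bound follows from $\Phi_\tau(b)\ge\tau^{1/p}b$ for $\tau\le1$. Both arguments work for every $T>0$.

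For $\Lip(p)$ we have $\Lambda(b)=\log(e/b)$ and $u_t(\epsilon)=\min\{1,\exp(1-e^{-t}\Lambda(\epsilon))\}$. Use (iii), and use (ii) with $\Lambda(\epsilon)=n/(4T)$. For every $T>0$ and $n\ge4^pT$ we obtain
\begin{equation}\label{lipp}
\tfrac12\exp\Big(-\frac{2n}{T}e^{-T/8}\Big)\le R_n(T)\le\max\Big\{2^{-n},\ \exp\Big(1-\frac{n}{4T}e^{-3T}\Big)\Big\}.
\end{equation}
This gives (\ref{end}) and the last row of the table. In the rest of the proof, constants may depend on $T$.

(a) By Stirling's formula, the bound in question is equivalent to $R_n^{1/n}=O(n^{-1/p})$. If the condition holds, then $\Lambda(n^{-n})=O(n^{1-1/p})$, and (ii) with $\epsilon=n^{-n}$ gives the bound. Conversely, suppose that the bound holds. By (i) we may take $T=1$. Let $n=2k$, and use equal steps. The first $k$ steps give a value at least $\epsilon=n^{-k/p}$. By (iv),
\[
R_n(1)\ge n^{-k/p}\min\{1,\Lambda(\epsilon)/n\}^k .
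\]
Hence $\lambda(\frac{n\log n}{2p})=O(n^{1-1/p})$ along even $n$. Since $\lambda$ is nondecreasing, the condition follows. If the condition fails, we can choose increasing $n_k$ with $R_{n_k}(2^{-k})^{1/n_k}\ge kn_k^{-1/p}$, and apply Proposition \ref{lower}(b).

(b) If $\lambda(s)=o(s)$, then (ii) with $\epsilon=e^{-Kn}$ gives $\limsup R_n^{1/n}\le e^{-K}$ for every $K$. If $\lambda(s_j)\ge cs_j$ along a sequence $s_j\to\infty$, then (iv) with $\epsilon=e^{-s_j}$ gives $R_n^{1/n}\ge c'$ for $n=\lceil s_j\rceil$.

(c) If $\lambda(s)=O(s)$, then $\mu(b)\le Kb\log(e/b)$ for some $K\ge1$. So the upper bound in (\ref{lipp}) holds with $KT$ in place of $T$. If $\lambda(s_j)/s_j\to\infty$ along a sequence $s_j\to\infty$, take $n=\lfloor T\lambda(s_j)\rfloor$. Then (iv) gives $R_n(T)\ge e^{-s_j}$, so $R_n^{1/n}\to1$ along this sequence.

(d) The integral diverges exactly when $\int_0^1db/\mu$ does, and we have seen that $R_n\to0$ in that case. Otherwise $\Lambda$ is unbounded and $\inf_\epsilon u_{T/8}(\epsilon)>0$. Then (iii) bounds $R_n$ from below.

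Finally, let $\sigma(r)\asymp r^p(\log(e/r))^{-a}$ with $0<a<1$, so that $\lambda(s)\asymp(1+s)^{1-a}$. The upper bound in the table is (ii) with $\epsilon=n^{-n}$. For the lower bound, put $b_k=\Phi_{T/n}^{\circ k}(1)$. For large $n$ and $k<n$ we have $b_k\ge n^{-n}$, and hence
\[
b_{k+1}/b_k=(T/n)^{1/p}+T\Lambda(b_k)/n\le n^{-c}.
\]
It follows that $\log(1/b_k)\ge ck\log n$, and so $\Lambda(b_k)\ge c(k\log n)^{1-a}$. Multiplying the ratios gives $b_n^{1/n}\ge cn^{-a}(\log n)^{1-a}$. It also gives $b_n^{1/n}\ge cn^{-1/p}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bennett} C. H. Bennett. Logical reversibility of computation. \emph{IBM J. Res. Develop.}, 17:525--532, 1973.

\bibitem{BG} H. Boedihardjo and X. Geng. Lipschitz-stability of controlled rough paths and rough differential equations. \emph{Osaka J. Math.}, 59, 2022.

\bibitem{BGS} H. Boedihardjo, X. Geng and N. P. Souris. Path developments and tail asymptotics of signature for pure rough paths. arXiv:1811.12170.

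\bibitem{Davie} A. M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express}, 2007. arXiv:0710.0772.

\bibitem{FO} P. Friz and H. Oberhauser. Non-standard approximations of the It\^o-map. arXiv:0808.0337.

\bibitem{FV} P. Friz and N. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{Gub04} M. Gubinelli. Controlling rough paths. \emph{J. Funct. Anal.}, 216:86--140, 2004.

\bibitem{Gub10} M. Gubinelli. Ramification of rough paths. \emph{J. Differential Equations}, 248:693--721, 2010.

\bibitem{LG} N. Li and X. Gao. Exact signature tail asymptotics for pure rough paths. arXiv:2606.30055.

\bibitem{Lyons} T. J. Lyons. Differential equations driven by rough signals. \emph{Rev. Mat. Iberoamericana}, 14:215--310, 1998.

\bibitem{LY0} T. J. Lyons and D. Yang. Integration of time-varying cocyclic one-forms against rough paths. arXiv:1408.2785.

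\bibitem{LY} T. J. Lyons and D. Yang. The theory of rough paths via one-forms and the extension of an argument of Schwartz to rough differential equations. arXiv:1503.06175.

\bibitem{Schwartz} L. Schwartz. La convergence de la s\'erie de Picard pour les EDS. In \emph{S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. 1372. Springer, 1989.

\bibitem{WHLY} J. Wei, J. Hu, G. Lv and C. Yuan. An abstract Picard principle with fractional-factorial convergence and applications to stochastic equations. arXiv:2612.04230.

\bibitem{Wintner} A. Wintner. On the convergence of successive approximations. \emph{Amer. J. Math.}, 68:13--19, 1946.

\bibitem{Young} L. C. Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.}, 67:251--282, 1936.

\end{thebibliography}

\end{document}
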